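# On the Grid Size of Simultaneous Embeddings Without Mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large a grid is needed to draw several planar graphs on one point set when no mapping between their vertices is prescribed. We show that a planar graph and any number of outerplanar graphs, each with $n$ vertices, can be embedded simultaneously on an $O(n\log^8 n)\times O(n\log^8 n)$ grid. This lowers the known area bound from $O(n^4)$ to within a polylogarithmic factor of the $\Omega(n^2)$ lower bound. The main step is to draw every planar graph on such a grid with no three vertices collinear. We also show that these drawings can require area $\Omega(n^2\sqrt{\log n})$, so their worst-case area is $n^2(\log n)^{\Theta(1)}$.

## 1 Introduction

Several relations on a set of objects are easier to compare when their drawings use the same points. Each drawing should also be readable by itself: its edges should be straight and should not cross, and its vertices should lie on a small grid. We ask how much area it costs to meet all of these requirements.

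A *simultaneous embedding without mapping* of planar graphs $G_1,\dots,G_k$, each with $n$ vertices, is a set of $n$ points together with a plane straight-line drawing of each $G_i$ on these points. Edges of different graphs may cross. A point set is in *general position* if no three of its points are collinear. A grid drawing is *non-aligned* if no two vertices share a row or a column.

Duncan, Efrat, Erten, Kobourov and Mitchell [9] embedded a planar and an outerplanar graph simultaneously on an $O(n^2)\times O(n^3)$ grid. Brass et al. [6] reduced this to $O(n^2)\times O(n^2)$, which is the best bound we know of. A single planar graph needs only an $O(n)\times O(n)$ grid. We show that adding outerplanar graphs costs at most a polylogarithmic factor. The table lists our results.

| Graphs and requirement | Earlier grid | New side length | Lower bound on area |
|---|---|---|---|
| Planar and outerplanar, simultaneous | $O(n^2)\times O(n^2)$ [6] | $O(n\log^8 n)$ | $\Omega(n^2)$ [8] |
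| Planar, general position | $O(n^2)\times O(n^2)$ [6] | $O(n\log^8 n)$ | $\Omega(n^2\sqrt{\log n})$ (new) |
| Planar, non-aligned | $O(n^2)\times O(n^2)$ or $n\times O(n^3)$ [4] | $O(n\log^8 n)$ | $\Omega(n^2)$ [8] |

We do not decide whether an $O(n)\times O(n)$ grid suffices in the first row. Our lower bound shows that it does not in the second. Hence the first bound cannot be made linear by drawing the planar graph in general position, which is the method of [6, 9] and of this paper.

## 2 Previous Work

De Fraysseix, Pach and Pollack [10] and Schnyder [17] drew every planar graph on an $O(n)\times O(n)$ grid. Nested triangles show that quadratic area is necessary [8]. Schnyder's coordinates count faces, and the faces may be given arbitrary positive weights; see Dhandapani [7] and Barrera-Cruz, Haxell and Lubiw [2]. Biedl and Pennarun [4] obtained the non-aligned drawings listed above.

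Gritzmann, Mohar, Pach and Pollack [12] showed that an outerplanar graph can be drawn on any point set of the right size in general position, and Bose [5] gave a faster algorithm. Duncan et al. [9] combined this with a grid drawing whose vertices are displaced inside small boxes. We follow the same outline, but our boxes have polylogarithmic side length. Arbitrary collections of planar graphs behave differently: Steiner [18] showed that for large $n$ some $O(\log n)$ of them have no simultaneous embedding. The case of two planar graphs is open.

Gerver and Ramsey [11] proved that long planar lattice walks with bounded steps contain many collinear points, and Pomerance [16] extended this to bounded average step length. Korsky [15] recently improved the bounds for north-east paths. He builds paths with polylogarithmically many points on each line, using random variables at all dyadic scales and a moment of logarithmic order. This is the closest precedent we know for our upper bound. Our lower bound is a statement of Gerver–Ramsey type, and its proof uses the Pythagorean argument familiar from Jones's traveling salesman theorem [13].

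## 3 Simultaneous Embedding Without Mapping

Our main result is the following.

**Theorem 1.** *A planar graph and any number of outerplanar graphs, each with $n$ vertices, have a simultaneous embedding without mapping on an $O(n\log^8 n)\times O(n\log^8 n)$ grid.*

It rests on a statement about a single graph.

**Theorem 2.** *Every planar graph with $n$ vertices has a non-aligned plane straight-line drawing in general position on an $O(n\log^8 n)\times O(n\log^8 n)$ grid.*

We take a Schnyder drawing with random face weights and add a small random offset to each vertex. We show that, for most weights, every vertex has only a small chance of lying in a collinear triple. The Local Lemma then provides good offsets.

The difficulty is that changing one weight moves vertices all over the drawing. We therefore transfer weight between two faces, chosen so that a prescribed small set of vertices stays in place while most other vertices can still be moved far. This plays the role that local nondeterminism [3] plays for Gaussian processes.

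Throughout, $n$ is sufficiently large and all implied constants are absolute.

### 3.1 Schnyder Regions

Let $G$ be a planar graph with vertex set $V$, where $|V|=n$. Extend $G$ to a plane triangulation with three new outer vertices $a_1,a_2,a_3$. From now on a *face* is one of its $2n+1$ inner faces. We use the following results of Schnyder [17].

The inner edges can be oriented and colored $1,2,3$ so that the edges of color $k$ form a tree on $V\cup\{a_k\}$ directed toward $a_k$. Around each $v\in V$ we meet, in cyclic order, one outgoing edge of color 1, any incoming edges of color 3, one outgoing edge of color 2, any incoming edges of color 1, one outgoing edge of color 3, and any incoming edges of color 2.

Let $P_k(v)$ be the path of color $k$ from $v$ to $a_k$. The three paths meet only at $v$ and cut the outer triangle into three closed regions. Let $R_k(v)$ be the one that does not contain $a_k$.

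- **(S1)** If $u,v\in V$ are distinct and $u\in R_k(v)$, then $R_k(u)\subsetneq R_k(v)$.
- **(S2)** For every color $k$, each face $f$ has a vertex $z_k(f)$ that either equals $a_k$, or lies in $V$ and satisfies $f\subseteq R_k(z_k(f))$.
- **(S3)** Let $p:V\to\mathbb R^3$ be injective with constant coordinate sum. Suppose that for every edge $xy$ of $G$ and every other vertex $z$, some coordinate of $p(z)$ exceeds that of both $p(x)$ and $p(y)$. Then $p$ is a plane straight-line drawing of $G$.

Write $\varphi_f(v)=k$ if $f\subseteq R_k(v)$, and put $U_k(f)=\{v\in V:\varphi_f(v)=k\}$. By (S1) and (S2),

$$U_k(f)=\{v\in V: z_k(f)\in R_k(v)\}. \tag{1}$$

We need four properties of these regions. The proof of the first is a form of the fact that reachability in a planar $st$-graph is described by two linear orders [14].

**Lemma 1.** *Fix a color $k$ and $m$ faces. As $v$ ranges over $V$, the set of these faces that lie in $R_k(v)$ takes at most $(m+1)^2$ values.*

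*Proof:* Let $k=1$. We find two linear orders on $V$ such that $u\in R_1(v)$ exactly when $u\le v$ in both. By (1), the set in question is then determined by the position of $v$ among at most $m$ vertices in each order.

Let $<_2$ be the preorder of the tree of color 2, with the children of a vertex listed from its outgoing edge of color 3 toward its outgoing edge of color 1. At $a_2$, the edges $a_2a_3$ and $a_2a_1$ take these two roles. We claim that

$$u\in R_1(v)\ \Rightarrow\ u\le_2 v,\qquad u\in R_3(v)\setminus P_2(v)\ \Rightarrow\ v<_2u .$$

By (S1), the path $P_2(u)$ stays in $R_1(v)$ in the first case and in $R_3(v)$ in the second. Let $z$ be its first vertex on $P_2(v)$. If $z=u$, we are in the first case and $u$ is $v$ or an ancestor of $v$.

Otherwise $z\ne v$, because edges of color 2 enter $v$ through the interior of $R_2(v)$. So $u$ and $v$ descend from different children of $z$. By (S1), at $z$ the path $P_2(v)$ has $R_1(v)$ on the side of the outgoing edge of color 3, and $R_3(v)$ on the side of the outgoing edge of color 1. The claim follows.

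Define $<_3$ symmetrically. A vertex outside $R_1(v)$ lies in $R_3(v)\setminus P_2(v)$ or in $R_2(v)\setminus P_3(v)$, so it comes after $v$ in one of the two orders. ∎

**Lemma 2.** *For nonempty $Q\subseteq V$, the faces give only $O(|Q|^2)$ different restrictions of $\varphi_f$ to $Q$.*

*Proof:* Two paths of the same color coincide from their first common vertex on. Two paths of different colors, say 1 and 2, share at most one vertex. Indeed, suppose they share $z\neq z'$ with $z'\in P_1(z)$. Then $z'\notin P_2(z)$, so $z\in P_2(z')$. Now $z'\in R_3(z)$ and $z\in R_3(z')$, contradicting (S1).

Insert the paths $P_k(x)$ for $x\in Q$ into the outer triangle one at a time. Each creates at most $2|Q|+1$ new cells, so there are $O(|Q|^2)$ cells in the end. Faces in the same cell give the same restriction. ∎

**Lemma 3.** *For distinct $u,w\in V$, the colors can be renamed so that $\varphi_f(u)\le\varphi_f(w)$ for every face $f$.*

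*Proof:* Choose $i,j$ with $w\in R_i(u)$ and $u\in R_j(w)$. By (S1) we have $i\ne j$, $R_i(w)\subseteq R_i(u)$ and $R_j(u)\subseteq R_j(w)$. Rename $i$ as 1 and $j$ as 3. ∎

**Lemma 4.** *For every color $k$ and every $S\subseteq V$ with $|S|\ge2$, some face $f$ satisfies $|S|/4\le |S\cap U_k(f)|\le 2|S|/3$.*

*Proof:* The face on the outer edge opposite $a_k$ has $U_k(f)=V$. Choose $f$ with $U_k(f)$ minimal under inclusion subject to $|S\cap U_k(f)|>2|S|/3$. Then $z=z_k(f)$ lies in $V$. Consider the two outgoing edges of $z$ whose color is not $k$, and let $g,g'$ be the faces on these edges that lie outside $R_k(z)$. We claim that

$$U_k(f)\setminus\{z\}=U_k(g)\cup U_k(g').$$

The inclusion $\supseteq$ follows from (1), since $z$ is a vertex of $g$ and of $g'$. Conversely, let $v\in U_k(f)$, so that $R_k(z)\subseteq R_k(v)$. If neither $g$ nor $g'$ lies in $R_k(v)$, then both edges are on the boundary of $R_k(v)$. Their colors differ, so $z$ lies on two of the paths of $v$, and $v=z$.

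One of $U_k(g)$ and $U_k(g')$ therefore contains at least $\lfloor 2|S|/3\rfloor/2\ge|S|/4$ vertices of $S$. By minimality it contains at most $2|S|/3$. ∎

### 3.2 Moving One Vertex While Fixing Others

For each color $k$, split $V$ recursively into single vertices by Lemma 4: a set $S$ is split into $S\cap U_k(f)$ and $S\setminus U_k(f)$. Let $\tau_f$ be the largest size of a set split by the face $f$, over all three colors, and let $\tau_f=1$ if there is none. The recursions have depth $O(\log n)$, so

$$\sum_f\tau_f=O(n\log n). \tag{2}$$

**Definition 1.** A *move* is an ordered pair $(f,g)$ of faces, and its *scale* is $\min(\tau_f,\tau_g)$. It *fixes* $Q\subseteq V$ if $\varphi_f$ and $\varphi_g$ agree on $Q$. It is *$k$-active* at $u$ if exactly one of $f,g$ lies in $R_k(u)$. The *freedom* $\sigma(u,Q)$ is the largest integer $s\ge2$ such that, for each color $k$, some move of scale at least $s$ fixes $Q$ and is $k$-active at $u$. If there is no such $s$, then $\sigma(u,Q)=1$.

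Enlarging $Q$ cannot increase the freedom, and $\sigma(u,Q)=1$ for $u\in Q$. The next lemma says that fixing a few vertices leaves most vertices with large freedom.

**Lemma 5.** *For nonempty $Q\subseteq V$ we have $\sum_{u\in V}1/\sigma(u,Q)=O(|Q|^4\log n)$.*

*Proof:* Fix $s\ge2$ and call a face *heavy* if $\tau_f\ge s$. For a color $k$, the *trace* of $u$ is the set of heavy faces in $R_k(u)$. Vertices with the same trace are not separated in the $k$-th recursion until they lie in a set of size less than $s$. So each trace belongs to fewer than $s$ vertices.

Group the heavy faces by the restriction of $\varphi_f$ to $Q$, and choose one face from each group. By Lemma 2 we choose $O(|Q|^2)$ faces. If $\sigma(u,Q)<s$, then for some $k$ the trace of $u$ is a union of groups, and so is determined by the chosen faces it contains. By Lemma 1 there are $O(|Q|^4)$ such traces.

Hence $O(|Q|^4s)$ vertices have freedom less than $s$. Since freedom is at most $n$, summing over dyadic ranges proves the lemma. ∎

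### 3.3 A Random Drawing

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$, and let $\Lambda$ be the two-dimensional lattice of integer vectors with coordinate sum zero. The vectors $e_i-e_j$ with $i\ne j$ are its *roots*. Let $\mathcal D$ consist of the roots and the vectors $\pm(2e_i-e_j-e_k)$ with $\{i,j,k\}=\{1,2,3\}$. These are primitive vectors of $\Lambda$, and they lie on six lines.

Put $K=\lceil C\ln^6 n\rceil$ for a large constant $C$, and put $J=\lceil4\ln n\rceil$. We make the following independent random choices.

- For each face $f$, choose an integer $\xi_f$ with $\Pr(\xi_f=x)$ proportional to $\exp(-|x|/(K\tau_f))$.
- For each vertex $v$, choose an *offset* $\eta_v=i(e_1-e_3)+j(e_2-e_3)$ with $i,j$ uniform in $\{0,\dots,K-1\}$.

Define

$$W_f=(J+2)K\tau_f+\xi_f,\qquad \bar p(v)=\sum_f W_f\,e_{\varphi_f(v)},\qquad p(v)=\bar p(v)+\eta_v .$$

All points $p(v)$ have the same coordinate sum, so their differences lie in $\Lambda$.

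To *apply* a move $(f,g)$ is to add 1 to $\xi_f$ and subtract 1 from $\xi_g$. This displaces each vertex $x$ by $e_{\varphi_f(x)}-e_{\varphi_g(x)}$. A move that fixes $Q$ leaves the vertices of $Q$ in place. A move that is $k$-active at $u$ displaces $u$ by a root with nonzero $k$-th coordinate. Every root has a zero coordinate, so we obtain:

**(M)** If $\sigma(u,Q)\ge2$, then there are two moves of scale at least $\sigma(u,Q)$ that fix $Q$ and displace $u$ by linearly independent roots.

We wish to avoid two kinds of *bad events*, defined for distinct vertices.

- $B_{uv}$: the vector $p(u)-p(v)$ is a multiple, possibly zero, of a vector in $\mathcal D$.
- $B_{uvw}$: the points $p(u),p(v),p(w)$ are collinear, their distances are at most $n^2$, and none of $B_{uv},B_{uw},B_{vw}$ occurs.

For a bad event $B$, let $\pi_B=\Pr(B\mid\xi)$. This is a function of the points $\bar p(x)$ for the two or three vertices $x$ of $B$.

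### 3.4 Counting Collinearities

We first count collinear configurations in the lattice.

**Lemma 6.** *Let $\Delta\in\mathcal D$ and $s\ge1$, and let $Z_1,Z_2$ be discs of radius $O(s)$ in the plane of $\Lambda$. There are $O(s^2\log^2n)$ linearly dependent pairs $X,Y\in\Lambda$ such that $X\in Z_1+\mathbb R\Delta$, $Y\in Z_2$, $|Y|\le n^2$, and $Y$ is not a multiple of $\Delta$.*

*Proof:* Use coordinates in a basis of $\Lambda$ whose first vector is $\Delta$. Each of $X_2,Y_1,Y_2$ ranges over an interval of $\ell=O(s)$ integers, and $1\le|Y_2|\le N$ with $N=O(n^2)$. The equation $X_1Y_2=X_2Y_1$ determines $X_1$ and forces $Y_2$ to divide $X_2Y_1$.

If $g=\gcd(X_2,Y_2)$, there are at most $1+\ell g/|Y_2|$ choices for $Y_1$. At most $1+\ell/g$ values of $X_2$ are multiples of $g$. With $H=\sum_{i\le N}1/i$, the number of pairs is therefore at most

$$\ell^2+\sum_{Y_2}\sum_{g\mid Y_2}\Bigl(1+\frac{\ell}{g}\Bigr)\frac{\ell g}{|Y_2|}\ \le\ \ell^2+\ell^2H+2\ell^2H^2 .$$

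Here we used $\sum_{g\mid y}g/y\le H$ for $1\le y\le N$, and $\sum_{y\le N}\sum_{g\mid y}1/y\le H^2$. ∎

The next lemma bounds the probability of a bad event even when the positions $\bar p(x)$ of a set of vertices are known.

**Lemma 7.** *Let $v\in Q\subseteq V$, and let $b$ be a bounded nonnegative function of $(\bar p(x))_{x\in Q}$.*

*(a) For $B=B_{uv}$,*
$$\mathbb E[b\,\pi_B]\le O\!\left(\frac1{K\sigma(u,Q)}\right)\mathbb E[b].$$

*(b) For $B=B_{uvw}$, with $u,w$ named so that $\sigma(w,Q\cup\{u\})\le\sigma(u,Q\cup\{w\})$,*
$$\mathbb E[b\,\pi_B]\le O\!\left(\frac{\log^2n}{K^2\,\sigma(u,Q)\,\sigma(w,Q\cup\{u\})}\right)\mathbb E[b].$$

*Proof:* Let $\mu$ be an integer combination of at most six moves that fix $Q$, each with a coefficient of absolute value at most $K$ times its scale. Then $\sum_f|\mu_f|/(K\tau_f)\le12$, so $\Pr(\xi+\mu)\le e^{12}\Pr(\xi)$ for every value of $\xi$. Also $b(\xi+\mu)=b(\xi)$. Therefore

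$$\mathbb E[b\,\pi_B]=\sum_\xi\Pr(\xi+\mu)\,b(\xi)\,\pi_B(\xi+\mu)\le e^{12}\sum_\xi\Pr(\xi)\,b(\xi)\,\pi_B(\xi+\mu).$$

We average this over a random $\mu$ that is independent of $\xi$ and the offsets. It then suffices to fix $\xi$ and to bound the probability of $B$ when $\mu$ is applied, the randomness being that of $\mu$ and the offsets. Put $t=K\sigma(u,Q)$.

For (a), if $t=K$, take $\mu=0$ and condition on $\eta_v$. Otherwise condition on all offsets, and apply the two moves of (M) with independent coefficients uniform in $\{0,\dots,t-1\}$. In both cases $p(u)-p(v)$ is uniform on an affine image of a $t\times t$ grid. Each of the six lines contains at most $t$ of these points, so the probability is at most $6/t$.

For (b), put $s=K\sigma(w,Q\cup\{u\})$. The naming of $u$ and $w$ gives $s\le t$. Let $X=p(u)-p(v)$ and $Y=p(w)-p(v)$. We must show that $B$ has probability $O(\log^2n/(st))$.

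We first perturb $u$ and $w$ separately. If $s=K$, we condition on $\eta_v$ and use the offsets $\eta_u,\eta_w$. If $s>K$, we condition on all offsets. We then apply the two moves given by (M) for $u$ and $Q\cup\{w\}$, and the two for $w$ and $Q\cup\{u\}$, with independent coefficients uniform in $\{0,\dots,s-1\}$. In both cases

$$X=X_0+x,\qquad Y=Y_0+y,$$

where $X_0,Y_0$ are fixed and $x,y$ are independent, each uniform on $s^2$ lattice points of norm $O(s)$. By Lemma 6, whatever $X_0$ and $Y_0$ are,

$$\Pr(B)=O(\log^2n/s^2). \tag{3}$$

This settles the case $t=K$, so assume $t>K$.

We now add moves at the larger scale. Rename the colors as in Lemma 3. The *pattern* $\varphi_f(u)\varphi_f(w)$ of a face is then one of $11,12,13,22,23,33$. Take a 3-active and a 2-active move at $u$, both fixing $Q$ and of scale at least $\sigma(u,Q)$. The *effect* of a move is the pair of displacements of $u$ and $w$. Call an effect *simple* if it equals $(\Delta,0)$ or $(\Delta,\Delta)$ with $\Delta\in\mathcal D$.

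The 3-active move pairs the pattern $33$ with a different one. Its effect is simple unless that pattern is $12$, in which case the effect is, up to sign,

$$E=(e_1-e_3,\ e_2-e_3).$$

The 2-active move pairs $22$ or $23$ with one of $11,12,13,33$. Its effect is simple except in the following three cases, again listed up to sign.

| Patterns | Effect |
|---|---|
| $22,\ 13$ | $E_1=(e_1-e_2,\ e_3-e_2)$ |
| $23,\ 12$ | $E_2=(e_2-e_1,\ e_3-e_2)$ |
| $23,\ 11$ | $E_3=(e_2-e_1,\ e_3-e_1)$ |

Both $E+E_1=(2e_1-e_2-e_3,\,0)$ and $E+E_2=(e_2-e_3,\,0)$ are simple. Only two cases remain.

*Case 1: one of the two moves, or their sum with suitable signs, has a simple effect.* Apply it $j$ times, with $j$ uniform in $\{0,\dots,t-1\}$. Then $X=X_0+x+j\Delta$. Put $Y'=Y$ if the effect is $(\Delta,0)$, and $Y'=Y-X$ if it is $(\Delta,\Delta)$. In both cases $Y'$ does not depend on $j$ and lies in a fixed disc of radius $O(s)$.

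The vector $Y'$ is the difference of two of our three points. So if $B$ occurs, then $|Y'|\le n^2$, the vector $Y'$ is not a multiple of $\Delta$, and $X,Y'$ are linearly dependent. By Lemma 6 there are $O(s^2\log^2n)$ such pairs $(X,Y')$.

Each pair arises from $O(s)$ triples $(j,x,y)$. Indeed, $|x|=O(s)$ leaves $O(s)$ values for $j$, and $j$ determines $x$ and $y$. There are $ts^4$ equally likely triples, so $\Pr(B)=O(\log^2n/(st))$.

*Case 2: the effects are $E$ and $E_3$.* One rotation $\rho$ of the plane by $60^\circ$ takes $e_1-e_3$ to $e_2-e_3$ and also takes $e_2-e_1$ to $e_3-e_1$. Apply the two moves with independent coefficients uniform in $\{0,\dots,t-1\}$. Then

$$X=X_0+h+x,\qquad Y=Y_0+\rho h+y,$$

where $h$ is uniform on $t^2$ lattice points of norm $O(t)$. Thus $Y=\rho X+c$, where $c$ is within $O(s)$ of the fixed vector $c_0=Y_0-\rho X_0$. Collinearity means that

$$0=\det(X,Y)=\pm\tfrac{\sqrt3}{2}|X|^2+\det(X,c).$$

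This is the equation $|X-\kappa c|=|\kappa c|$ of a circle, for a fixed linear map $\kappa$. Hence $X$ lies within $O(s)$ of the circle belonging to $c_0$, and so $h$ lies within $O(s)$ of a fixed circle.

The part of a circle inside a disc of radius $O(t)$ is covered by $O(t/s)$ discs of radius $s$. So only $O(st)$ values of $h$ allow $B$ to occur. For each of them, (3) bounds the conditional probability. Altogether,

$$\Pr(B)=O\!\left(\frac{st}{t^2}\cdot\frac{\log^2n}{s^2}\right)=O\!\left(\frac{\log^2n}{st}\right).\qquad ∎$$

### 3.5 Reaching General Position

The *load* $L(v)$ of a vertex $v$ is the sum of $\pi_B$ over all bad events $B$ that involve $v$.

**Lemma 8.** *If $C$ is large enough, then with probability at least $3/4$ every vertex has load at most $1/12$.*

*Proof:* Let $q=\lceil\log_2(4n)\rceil$. Fix $v$ and bad events $B_1,\dots,B_{i-1}$ involving $v$, where $i\le q$. Let $Q$ consist of $v$ and the vertices of these events, so that $|Q|\le 2q-1$. Apply Lemma 7 with $b=\pi_{B_1}\cdots\pi_{B_{i-1}}$, and sum over all bad events involving $v$. This gives $\mathbb E[bL(v)]\le\gamma_Q\,\mathbb E[b]$, where

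$$\gamma_Q=O\!\left(\frac1K\sum_u\frac1{\sigma(u,Q)}+\frac{\log^2n}{K^2}\sum_u\frac1{\sigma(u,Q)}\sum_w\frac1{\sigma(w,Q\cup\{u\})}\right).$$

By Lemma 5, $\gamma_Q=O(\log^5n/K+\log^{12}n/K^2)$. For large $C$ this is at most $1/24$.

Summing over $B_1,\dots,B_{i-1}$ yields $\mathbb E[L(v)^i]\le\mathbb E[L(v)^{i-1}]/24$. Hence $\mathbb E[L(v)^q]\le24^{-q}$, and Markov's inequality gives $\Pr(L(v)>1/12)\le2^{-q}\le1/(4n)$. Now take the union over all $v$. ∎

*Proof of Theorem 2:* Each face satisfies $\Pr(|\xi_f|>JK\tau_f)\le2e^{-J}\le 2n^{-4}$. By Lemma 8 we can therefore fix $\xi$ so that all loads are at most $1/12$ and

$$2K\le W_f\le(2J+2)K\tau_f\quad\text{for every face } f.$$

By (2), the total weight is $O(JKn\log n)=O(n\log^8n)$. This also bounds all coordinates, so all distances are less than $n^2$.

Only the offsets are still random. Each bad event is independent of the family of bad events that share no vertex with it. The Local Lemma [1] states that all bad events can be avoided if there are numbers $x_B\in[0,1)$ with $\pi_B\le x_B\prod_{B'}(1-x_{B'})$, where $B'$ ranges over the other events sharing a vertex with $B$. Take $x_B=2\pi_B$. The product is then at least $1-2\cdot3\cdot\frac1{12}=\frac12$, as required. Fix offsets for which no bad event occurs. The points $p(v)$ are now distinct and in general position.

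Let $xy$ be an edge of $G$ and let $z$ be another vertex of $G$. The edge lies in some region $R_k(z)$. By (S1), the $k$-th coordinate of $\bar p(z)$ exceeds those of $\bar p(x)$ and $\bar p(y)$ by at least $2K$. Two offsets differ by less than $2K$ in each coordinate, so (S3) applies to $p$.

Dropping the third coordinate gives a plane drawing in general position on a grid of the stated size. Two vertices in a common row or column would differ by a multiple of a root, which is a bad event. ∎

### 3.6 Adding the Outerplanar Graphs

**Lemma 9** (Gritzmann et al. [12]; see also [5])**.** *Every outerplanar graph with $n$ vertices has a plane straight-line drawing on every set of $n$ points in general position.*

*Proof of Theorem 1:* Draw the planar graph by Theorem 2. Then use Lemma 9 to draw each outerplanar graph on the same points. ∎

## 4 A Lower Bound for General Position

The logarithmic factor in Theorem 2 cannot be removed entirely.

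**Theorem 3.** *For every large $n$ there is a planar graph with $n$ vertices such that, in every plane straight-line drawing on the integer grid in general position, the convex hull of the vertices has area $\Omega(n^2\sqrt{\log n})$.*

Nested triangles force many vertices onto a curve of bounded slope. General position forces that curve to bend at every scale, and the total amount of bending is bounded. We begin with a standard consequence of Minkowski's theorem.

**Lemma 10.** *If a parallelogram contains $k\ge4$ points in general position from a lattice with fundamental area $\delta$, then its area is at least $\delta k^2/64$.*

*Proof:* We may assume that the lattice is $\mathbb Z^2$. Let the parallelogram have sides $a,b$ and area $A$, which is positive. The set $\{y:|y\cdot a|\le\sqrt A,\ |y\cdot b|\le\sqrt A\}$ is compact, convex and symmetric, and has area 4. It therefore contains a nonzero integer vector $y$.

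The function $z\mapsto y\cdot z$ takes at most $2\sqrt A+1$ integer values on the parallelogram, each at no more than two of our points. Thus $k\le4\sqrt A+2$, and $\sqrt A\ge k/8$. ∎

**Lemma 11.** *Let $z_1,\dots,z_m$, with $m\ge16$, be points in general position from a translate of a lattice with fundamental area $\delta$. Suppose their $x$-coordinates are strictly increasing and lie in $[0,1]$, and every segment $z_iz_{i+1}$ has slope in $[-1,1]$. Then $1/\delta=\Omega(m^2\sqrt{\log m})$.*

*Proof:* We refine a polygonal path through some of the points, starting from the segment $z_1z_m$. A segment $z_iz_j$ of the path, with $i<j$, has *size* $k=j-i$, and its *width* $\ell$ is the difference of the $x$-coordinates. The *energy* of the path is the sum of $\ell\cdot(\text{slope})^2$ over its segments. It always lies between 0 and 1.

Suppose $k\ge3$, and let $D$ be the largest vertical distance from one of $z_i,\dots,z_j$ to the segment. These points lie in a parallelogram of area $2D\ell$, so Lemma 10 gives $D\ge\delta k^2/(128\ell)$. Insert a farthest point into the path. If it splits the width into $\ell_1$ and $\ell_2$, the energy increases by

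$$D^2\Bigl(\frac1{\ell_1}+\frac1{\ell_2}\Bigr)\ge\frac{4D^2}{\ell}\ge\frac{\delta^2k^4}{4096\,\ell^3}.$$

In each round $r=0,1,\dots,\lfloor\log_2(m-1)\rfloor-2$, refine every segment of size at least 3 in this way. Round $r$ starts with at most $2^r$ segments, so those of size at most 2 have total size at most $(m-1)/2$. For the other segments, Hölder's inequality gives

$$\sum\frac{k^4}{\ell^3}\ge\frac{(\sum k)^4}{(\sum\ell)^3}\ge\Bigl(\frac{m-1}2\Bigr)^4 .$$

Each of the $\Omega(\log m)$ rounds thus adds $\Omega(\delta^2m^4)$ to the energy. Hence $\delta^2m^4\log m=O(1)$. ∎

*Proof of Theorem 3:* Take the Cartesian product of a triangle and a path with $\lfloor n/3\rfloor$ vertices, and add at most two isolated vertices. The product is 3-connected, so its faces are the same in every plane drawing. Whichever face is outside, a drawing contains $M\ge\lfloor n/3\rfloor/2$ strictly nested triangles. Let $A$ be the area of the largest.

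Let $T$ be the triangle with corners $(0,0)$ and $(1,\pm\frac12)$. By compactness there is an absolute constant $\alpha\in(0,1)$ with the following property: every triangle inside $T$ with at least $\alpha$ times its area has a vertex within $1/100$ of each corner of $T$.

Consider $m\geq1$ of the nested triangles whose areas all lie between $\alpha A'$ and $A'$, where $A'$ is the area of the outermost of them. We claim that

$$A'=\Omega\bigl(m^2\sqrt{\log(1+m)}\bigr). \tag{4}$$

For $m<16$ this holds because $A'\ge1/2$. Otherwise map the outermost triangle affinely onto $T$. The grid becomes a translate of a lattice with fundamental area $1/(2A')$. Let $z_i$ be the vertex near the origin of the $i$-th triangle, counted from the outside. Both sides at $z_i$ point to the right with slopes in $(-1,1)$, and $z_{i+1}$ lies strictly between them. So Lemma 11 applies and proves (4).

Finally, let $m_j$ be the number of nested triangles with area in $(\alpha^{j+1}A,\alpha^jA]$, for $j\geq0$, and put $c=1-\alpha^{1/4}$. Since $\sum_{j\ge0}c\,\alpha^{j/4}=1$, some $j$ satisfies $m_j\ge c\theta M$, where $\theta=\alpha^{j/4}\le1$. Applying (4) to this class gives

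$$\theta^4A=\Omega\bigl(\theta^2M^2\sqrt{\log(1+c\theta M)}\bigr).$$

By concavity, $\log(1+c\theta M)\ge\theta\log(1+cM)$. Hence $A=\Omega(M^2\sqrt{\log M})=\Omega(n^2\sqrt{\log n})$. ∎

## 5 Open Problems

We leave three questions unanswered.

- Do a planar and an outerplanar graph always have a simultaneous embedding without mapping on an $O(n)\times O(n)$ grid? By Theorem 3, a positive answer must allow collinear vertices.
- Which power of $\log n$ is correct for the area of planar drawings in general position? Our bounds on the exponent are $1/2$ and $16$.
- Do every two planar graphs with $n$ vertices have a simultaneous embedding without mapping, as asked in [6, 9]?
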